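# A direct proof that uncrowding of hook-valued tableaux is a bijection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang, Kim, Pan, Pappe and Schilling proved that uncrowding, followed by the Goulden–Greene jeu de taquin, is a bijection from hook-valued tableaux to pairs of a semistandard tableau and an exquisite tableau. They obtained surjectivity by comparing two formulas for refined canonical Grothendieck polynomials, proved in two other papers, and asked for a combinatorial proof. We give a short one, with an explicit inverse and no generating functions.

## 1. The theorem

### Definitions

Cell $(i,j)$ lies in row $i$ and column $j$, with rows numbered upwards. We write $u\le v$ if $u$ is weakly southwest of $v$. The *neighbours* of a cell are the cells immediately above it and to its right.

In a *hook-valued tableau*, each cell $u$ holds a positive integer $H(u)$ called its *hook*, a multiset of *arms* $\ge H(u)$, and a set of *legs* $>H(u)$. Every entry of a cell is at most every entry of its right neighbour and less than every entry of its upper neighbour. These tableaux of shape $\lambda$ form the set $\mathrm{HVT}(\lambda)$. The weight has a factor $x_m$ for each entry $m$, a factor $\alpha_c$ for each arm in column $c$, and a factor $\beta_r$ for each leg in row $r$.

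- The *active arm* is the largest arm $a$ in the rightmost column with arms; say it lies in $(r,c)$. The *arm bump* $A_b$ finds the smallest entry $k\ge a$ in column $c+1$. It moves $a$ into the place of $k$ and makes $k$ an arm of the same cell. If there is no such $k$, then $a$ *creates* a new cell on top of column $c+1$. If $a$ lands in $(r,c+1)$, the legs of $(r,c)$ greater than $a$ are *carried* with it.
- The *active leg* is the largest leg $\ell$ in the top row with legs; say it lies in $(r,c)$. The *leg bump* $L_b$ finds the smallest entry $m>\ell$ in row $r+1$, taking its leftmost copy. It moves $\ell$ into the place of $m$ and makes $m$ a leg of the same cell. If there is no such $m$, then $\ell$ creates a new cell at the end of row $r+1$. If $\ell$ lands in $(r+1,c)$, the arms of $(r,c)$ that are at least $\ell$ are carried with it.

The operator $A$ repeats $A_b$ until a cell is created, and $L$ does the same with $L_b$. *Uncrowding* applies $A$ until no arms remain and then $L$ until no legs remain, giving a semistandard tableau $P$. Label each new cell $\alpha_c$ if it was created by an $A$ that began in column $c$, and $\beta_r$ if by an $L$ that began in row $r$. The labels form a tableau $Q$, and we put $U(T)=(P,Q)$. Define $U'(T)$ in the same way, treating the legs first.

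Now consider fillings of $\mu/\lambda$ by symbols $\alpha_r,\beta_s$ with $r,s\ge1$. Define the *level* of the entry at $(i,j)$ by

$$h(i,j)=r+i\ \text{ for }\alpha_r,\qquad h(i,j)=s+j\ \text{ for }\beta_s.$$

A filling is:

- *flagged* if each $\alpha_r$ lies to the right of column $r$ and each $\beta_s$ lies above row $s$, that is, if $h(i,j)<i+j$ everywhere;
- *monotone* if $u\le v$ implies $h(u)\ge h(v)$;
- *sorted* if the $\alpha$'s fill $\nu/\lambda$ for a partition $\nu$, their indices decrease weakly along rows and strictly up columns, and the $\beta$-indices decrease strictly along rows and weakly up columns.

The set $\mathrm{EXQ}(\mu/\lambda)$ of *exquisite* tableaux consists of the flagged monotone fillings. (The definition in [JKPPS] asks that the numbers $h(i,j)-i$ decrease weakly along rows and strictly up columns. This is the same as monotonicity.)

Order the $\alpha$'s by decreasing index, with ties read from left to right. To *slide* an $\alpha$ is to exchange it with its $\beta$-neighbour of greatest level, choosing the upper one in a tie. Thus, with $\beta_t$ above and $\beta_s$ to the right, it moves up exactly when $t>s$. An $\alpha$ is *out of order* if it has a $\beta$-neighbour of greater level than its own. For sorted $Q$:

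- $\mathrm{shuff}(Q)$ is obtained by repeatedly taking the last $\alpha$ that has a $\beta$-neighbour and sliding it until it has none;
- $\mathrm{jdt}(Q)$, the Goulden–Greene map, is obtained by repeatedly sliding the last out-of-order $\alpha$ one step.

The shuffle treats each $\alpha$ once, from last to first, since the treated $\alpha$'s always occupy an upward closed subset of $\mu/\lambda$. The set $\mathrm{BFT}(\mu/\lambda)$ of *biflagged* tableaux consists of the sorted $Q$ for which $Q$ and $\mathrm{shuff}(Q)$ are both flagged.

**Theorem** ([JKPPS, Theorems 4.7 and 4.19, Corollary 4.21]).

(a) *If $U(T)=(P,Q)$, then $U'(T)=(P,\mathrm{shuff}(Q))$.*

(b) *$U:\mathrm{HVT}(\lambda)\to\bigsqcup_{\mu\supseteq\lambda}\mathrm{SSYT}(\mu)\times\mathrm{BFT}(\mu/\lambda)$ is a weight-preserving bijection.*

(c) *$\mathrm{jdt}:\mathrm{BFT}(\mu/\lambda)\to\mathrm{EXQ}(\mu/\lambda)$ is a weight-preserving bijection.*

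*Hence $\Phi=(\mathrm{id}\times\mathrm{jdt})\circ U$ is a weight-preserving bijection from $\mathrm{HVT}(\lambda)$ to $\bigsqcup_{\mu\supseteq\lambda}\mathrm{SSYT}(\mu)\times\mathrm{EXQ}(\mu/\lambda)$.*

### Previous work and what is new

Hook-valued tableaux are due to Yeliussizov [Y]. Leg uncrowding for set-valued tableaux is due to Buch [B], and arm uncrowding for hook-valued tableaux to Pan, Pappe, Poh and Schilling [PPPS].

The only previous proof of the theorem that we know is that of [JKPPS]. It takes injectivity of uncrowding from [PPPS] and [B]. It obtains both surjectivity statements by counting, using two theorems of Hwang, Jang, Kim, Song and Song:

- the Schur expansion of refined canonical Grothendieck polynomials, proved with Cauchy–Binet and lattice paths [H1];
- their tableau formula, proved with recurrences for flagged Jacobi–Trudi determinants [H2].

Problem 5.1 of [JKPPS] asks for a proof that avoids these two theorems.

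We use none of these four inputs, and so solve that problem. The counting is replaced by two new observations:

1. There is exactly one obstruction to undoing an application of $A$, and it forces a flag violation in the shuffle (§5).
2. In an exquisite tableau, an entry still satisfies its flag when moved to any cell southwest of it (§6).

For (a) we keep the strategy of [JKPPS], which is to commute the two bumps, as in Schensted's commutation of row and column insertion. After standardization, a bump changes the "roles" of only two entries. This reduces their five cases for bumps to one interacting configuration, and replaces their further case analysis for $A$ and $L$ by a short reduction.

Like [JKPPS], we use classical facts about the unflagged Goulden–Greene map, collected in Proposition 6. They are needed only for (c). The appendix proves them from the ordinary jeu de taquin slide, so nothing else is assumed.

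## 2. Standard tableaux

Call a hook-valued tableau *standard* if its entries are $1,\dots,n$, each used once. Transposing a standard tableau exchanges arms with legs and $A_b$ with $L_b$, so each statement below has a transposed version.

As is usual for Schensted insertion, we pad the tableau. Each cell outside the shape gets a *dummy* hook. The dummies are distinct, exceed $n$, and increase along rows and columns. The *successor* of $x$ in a row or column is the least entry there that exceeds $x$, dummies included.

The *role* of an entry is one of the following: hook of cell $z$, arm in column $c$, or leg in row $r$. We abbreviate these as $z$, $\alpha_c$, $\beta_r$. The roles determine the tableau. Indeed, an arm lies in the highest cell of its column whose hook is smaller than it, and similarly for legs. The arm bump now reads:

> Let $k$ be the successor of $a$ in column $c+1$. Give $a$ the role of $k$, and give $k$ the role $\alpha_{c+1}$. Discard $k$ if it is a dummy.

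Suppose $a$ lies in $(r,c)$ and $k$ in $(i,c+1)$. Since $H(r,c+1)>a$, we have $i\le r$, with $i<r$ if $k$ is a leg. The outcome is a hook-valued tableau, because $a$ exceeds everything left behind in $(i,c)$ and the carried legs lie between $a$ and $k$. Only $a$ and the carried legs change cell, and only $a$ can change row. The number of legs in each row is preserved.

For $x<n$, the cell of $x+1$ cannot be both strictly above and strictly to the right of the cell of $x$, since a hook would lie between the two entries. So exactly one of the following holds:

- $x$ is an *ascent*: $x+1$ lies strictly to the right of $x$, or is an arm in the cell of $x$;
- $x$ is a *descent*: $x+1$ lies strictly above $x$, or is a leg in the cell of $x$.

**Lemma 1.** *Bumps preserve the set of descents.*

*Proof.* By transposition, it suffices to treat an arm bump. Let $\mathrm{col}(x)$ be the column of $x$. Put $\mathrm{col}^+(x)=\mathrm{col}(x)+1$ if $x$ is an arm, and $\mathrm{col}^+(x)=\mathrm{col}(x)$ otherwise. Then $x$ is an ascent exactly when $\mathrm{col}(x)<\mathrm{col}^+(x+1)$.

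The bump raises $\mathrm{col}$ from $c$ to $c+1$ for $a$ and the carried legs. It raises $\mathrm{col}^+$ from $c$ to $c+1$ for the carried legs, and from $c+1$ to $c+2$ for $k$. So only $a\le x<k$ matters.

For such $x$, before the bump, $\mathrm{col}(x)\ne c+1$, and $\mathrm{col}^+(x+1)\ne c+1$ unless $x+1=k$. Hence the comparison can change only if $x+1$ is carried while $x$ stays in column $c$. But then $x$ shares the cell of $a$ and $x+1$, so it is $a$ or a carried leg, a contradiction. ∎

To standardize a tableau, number its entries in increasing order, taking equal entries from left to right and, within a cell, arms last. This identifies hook-valued tableaux with pairs $(T,v)$, where $T$ is standard and the values $v_1\le\dots\le v_n$ increase strictly at each descent. Indeed, a run of ascents meets each column in at most one cell, and its entries in that cell after the first are arms. These are exactly the restrictions on equal entries.

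The weak and strict inequalities in the definition of the bumps agree with this numbering. So, by Lemma 1, a bump acts on $T$ and leaves both $v$ and the condition on $v$ unchanged. It therefore suffices to prove (a) and (b) for standard tableaux. **All hook-valued tableaux below are standard.**

## 3. Ejecting an arm

In this section we allow the bump rule to act on any arm $a$ in the rightmost column with arms, provided the outcome is a hook-valued tableau. To *eject* $a$ is to bump it and continue with arm bumps until a cell is created. Thus $A$ ejects the active arm.

The first lemma is the analogue of the classical bumping lemma. One direction appears in [PPPS].

**Lemma 2.** *Suppose that ejecting $a$ from column $c$ of $T$ gives $S$ and creates a cell in column $j$. Suppose the active arm $b$ of $S$ is also in column $c$, and ejecting it creates a cell in column $j'$. Then $j<j'$ if and only if $b<a$.*

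*Proof.* Let $a=a_c<\dots<a_j$ be the entries bumped in turn. So $a_{t+1}$ is the successor of $a_t$ in column $t+1$ of $T$, and only $a_j$ is a dummy. Define $b=b_c<\dots<b_{j'}$ likewise in $S$. Let $t<\min(j,j')$. Note that $a_t$ lies in column $t+1$ of $S$.

If $b_t<a_t$, then $b_{t+1}\le a_t<a_{t+1}$, and $b_{t+1}$ is not a dummy. So $b<a$ implies $j'>j$.

If $b_t>a_t$, we claim that $b_{t+1}>a_{t+1}$. Otherwise $b_{t+1}$ is a leg that was carried with $a_t$, since column $t+1$ of $S$ has no other entries in $(a_t,a_{t+1}]$. When that bump took place, $b_t$ was already in column $t$. As $a_t<b_t<b_{t+1}$, it shared their cell. It therefore stayed immediately to the left of the smaller entry $a_t$, which is impossible. Since only dummies exceed $a_j$, it follows that $b>a$ implies $j'\le j$. ∎

By Lemma 2 and its transpose, uncrowding creates equal $\alpha$'s in strictly increasing columns and equal $\beta$'s in strictly increasing rows. The indices of each kind weakly decrease with time. Hence the recording tableau of $U$ is sorted, and its $\alpha$'s are created from first to last. The recording tableaux of $U$ and $U'$ are flagged by construction.

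The next lemma uses a form of the crowding step of [PPPS]. Call a removable corner $z=(i,j)$ with $j>1$ *blocked* if it contains a leg greater than $H(i+1,j-1)$.

**Lemma 3.** *Let $S$ have no arms to the right of column $c\ge 1$, and let $z$ be an unblocked removable corner in a column $j>c$. There is exactly one pair $(T,a)$ such that ejecting $a$ from column $c$ of $T$ gives $S$ and creates $z$.*

*Proof.* We first undo one bump. Suppose $k$ is the only arm to the right of column $t$, and it lies in $u=(p,t+1)$. Let $y$ be the largest entry of $u$ less than $k$.

1. If $y$ is a leg and $y>H(p+1,t)$, put $a=y$.
2. Otherwise put $a=H(u)$, and move the legs of $u$ less than $k$ into $(p,t)$.

In both cases, give $k$ the role of $a$, and make $a$ an arm of the highest cell $(q,t)$ whose hook is less than $a$.

We have $q>p$ in case 1 and $q\ge p$ in case 2, so $a$ is less than the hook now in $(q,t+1)$. Any moved legs exceed $H(p,t)$ and are less than both $H(p+1,t)$ and $k$. If there are any, then $q=p$. So we obtain a hook-valued tableau, and bumping $a$ restores the given one.

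There is no other way to undo the bump. A bump that displaces a leg starts above row $p$, so it leads to case 1 with $y=a$. After a bump that displaces a hook, the entries of $u$ less than $k$ are $a$ and the carried legs. Those legs are less than $H(p+1,t)$, so it leads to case 2.

Now restore the dummy of $z$ as an arm of $z$. Since $z$ is unblocked, case 2 applies: the dummy becomes the hook, and $z$ leaves the shape. Undo further bumps until the arm reaches column $c$. ∎

## 4. Proof of (a)

**Lemma 4.** *Let $T$ have active arm $a$ in column $c$ and active leg $\ell$ in row $r$. Let $k$ be the successor of $a$ in column $c+1$, and $m$ the successor of $\ell$ in row $r+1$. If $k=m$ is a dummy, then $ALT=LAT$ and the two new cells are adjacent. Otherwise $A_bL_bT=L_bA_bT$.*

*Proof.* Suppose first that $\{a,k\}$ and $\{\ell,m\}$ are disjoint. After the arm bump, $\ell$ is still active. Its successor can change only if $a$ drops into row $r+1$ and $\ell<a<m$. In that event $k$ is in row $r+1$, so $a<m<k$, and $m$ lies in a column $\le c$. But $a$ came from a higher row of column $c$, which gives $m<a$, a contradiction. The transposed argument handles the other order. So the two bumps make the same changes of role in either order.

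Now suppose the two sets meet. By transposition assume $a<\ell$, so that $k=\ell$ or $k=m$. We claim that $m$ is the hook of $z=(r+1,c+1)$.

- If $k=m$, this entry lies in $z$, which has no arms or legs.
- If $k=\ell$, then $\ell$ lies in $(r,c+1)$ and $a$ lies above row $r$. Since row $r+1$ has no legs, all its entries to the left of $z$ are at most $a$. So $H(z)$ is the successor of both $a$ and $\ell$ in that row.

The roles of $(a,\ell,m)$ start as $(\alpha_c,\beta_r,z)$. Unless $k=m$ is a dummy, they change as follows.

| | after one bump | after both |
|---|---|---|
| leg first | $(\alpha_c,\ z,\ \beta_{r+1})$ | $(z,\ \alpha_{c+1},\ \beta_{r+1})$ |
| arm first, $k=\ell$ | $(\beta_r,\ \alpha_{c+1},\ z)$ | $(z,\ \alpha_{c+1},\ \beta_{r+1})$ |
| arm first, $k=m$ | $(z,\ \beta_r,\ \alpha_{c+1})$ | $(z,\ \alpha_{c+1},\ \beta_{r+1})$ |

In the first line, $\ell$ becomes the successor of $a$ because $a<\ell\le k$. In the second, $a$ becomes the active leg, because a leg of row $r$ between $a$ and $\ell$ would lie in column $c+1$. In the third, $m$ remains the successor of $\ell$ because $a<\ell$. So the bumps commute.

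Finally, let $k=m$ be a dummy. Since $a<\ell<k$ and $a$ lies above row $r$, the leg $\ell$ is in a column $\ge c+2$. So column $c+2$ has exactly $r$ cells, and their entries are at most $\ell$. With the arm first, $a$ creates $z$ and then $\ell$ creates $z'=(r+1,c+2)$. With the leg first, $\ell$ creates $z$, then $a$ displaces it, and the next arm bump puts $\ell$ in $z'$. The final roles agree. ∎

**Lemma 5.** *If $T$ has an arm and a leg, then $ALT=LAT$. If moreover $AT$ and $LT$ have the same shape, the two new cells of $LAT$ are adjacent.*

*Proof.* An arm bump creates a cell exactly when it reduces the number of arms, and a leg bump preserves that number. Together with the transposed statement, this shows that when the bumps commute, performing one does not affect whether the other creates a cell.

Suppose $A_b$ creates no cell in $T$. Applying Lemma 4 repeatedly gives $LA_bT=A_bLT$, where the last $A_b$ again creates no cell. So replacing $T$ by $A_bT$ changes neither $ALT$, nor $LAT$, nor the shapes of $T$, $AT$ and $LT$. The same holds for $L_b$.

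Each such replacement moves an arm right or a leg up within a fixed shape, so eventually both bumps create cells. If they create different cells, they commute and $ALT=A_bL_bT=L_bA_bT=LAT$. If they create the same cell, we are in the dummy case of Lemma 4. ∎

In any sequence of $A$'s and $L$'s, replace two consecutive steps "$A$, then $L$" by "$L$, then $A$". By Lemma 5 the other steps are unaffected. The two labels are also unchanged, since $A$ preserves the number of legs in each row and $L$ the number of arms in each column. If the two new cells are adjacent, their order of creation is forced, so the labels change places. Otherwise Lemma 5 shows that each label stays in its cell.

Start from the sequence defining $U$, and move the last $A$ past all the $L$'s. Its label is exchanged repeatedly with its earliest-created $\beta$-neighbour, until it has none. Of $\beta_t$ above and $\beta_s$ to the right, the upper one is earlier exactly when $t>s$, because equal $\beta$'s are created in increasing rows. This is the sliding rule. Moving each $A$ in turn, from last to first, therefore preserves $P$ and changes $Q$ into $\mathrm{shuff}(Q)$. This proves (a). ∎

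## 5. Proof of (b)

By §3 and (a), the recording tableau of $U(T)$ is biflagged. It has one $\alpha_c$ for each arm in column $c$ and one $\beta_r$ for each leg in row $r$, so $U$ preserves weight.

Let $P$ be a standard Young tableau of shape $\mu$, and let $Q\in\mathrm{BFT}(\mu/\lambda)$. We show by induction on $|\mu/\lambda|$ that $(P,Q)$ has exactly one preimage. The empty case is clear. If $Q$ has only $\beta$'s, transposition reduces the question to a biflagged tableau of the same size with only $\alpha$'s. So assume that $Q$ has a first $\alpha$, say $\alpha_c$ at $z=(i,j)$. Then $j>c$, and $\lambda\cup\{z\}$ is a partition.

Delete this entry to get $Q^-$. The tableau $\mathrm{shuff}(Q)$ is obtained by sliding $\alpha_c$ from $z$ through $\mathrm{shuff}(Q^-)$. This moves $\beta$'s southwest and fixes the other $\alpha$'s, so $Q^-$ is biflagged too. By induction there is a unique $S$ with $U(S)=(P,Q^-)$. It has no arms to the right of column $c$. The preimages of $(P,Q)$ are exactly the tableaux $T$ of shape $\lambda$ with active arm in column $c$ and $AT=S$.

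**The corner $z$ of $S$ is not blocked.** Suppose it is, and let $\ell$ be its largest leg. Then $\ell>H(i+1,j-1)$, so row $i+1$ ends at $(i+1,j-1)$. Also, $\ell$ is the largest leg of row $i$ and the largest non-dummy entry of column $j$.

No arm in column $j-1$ exceeds $\ell$. Otherwise $j-1=c$, and the active arm of $S$ creates $(i+1,j)$, putting two $\alpha_c$'s in one column of $Q$. Hence all hooks and arms in the cells of row $i+1$ are less than $\ell$.

Now uncrowd $S$ with the legs first. Clearing the legs above row $i$ leaves row $i$ unchanged and only removes entries from row $i+1$. Next, $\ell$ creates $(i+1,j)$. By (a), $\mathrm{shuff}(Q^-)$ therefore has $\beta_i$ directly above $z$. Any $\beta_s$ directly to the right of $z$ has $s<i$, by the flag condition. So the first slide of $\alpha_c$ moves $\beta_i$ down into row $i$. This contradicts the assumption that $\mathrm{shuff}(Q)$ is flagged.

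**The preimage.** Lemma 3 now gives a unique candidate $(T,a)$. It remains to see that $a$ is active. The other arms in column $c$ of $T$ are those of $S$. If there are any, ejecting the largest one, $b$, from $S$ creates the next $\alpha_c$ of $Q$. That cell is strictly to the right of $z$, so $b<a$ by Lemma 2. This proves (b). ∎

The proof describes $U^{-1}$ explicitly. Starting from $P$, undo the cells of $Q$ in reverse order of creation, using Lemma 3 for the $\alpha$'s and its transpose for the $\beta$'s.

## 6. Proof of (c)

**Proposition 6** (classical).

1. *The map $\mathrm{jdt}$ is a bijection from the sorted fillings of $\mu/\lambda$ to the monotone ones.*
2. *The $\beta$'s of $\mathrm{shuff}(Q)$ are obtained by moving those of $\mathrm{jdt}(Q)$ weakly southwest.*

Part 1 is due to Goulden and Greene [GG, §3], with a full proof by Krattenthaler [K, Lemma 1]. Part 2 follows from the independence of order in tableau switching [BSS, Theorem 2.2], as noted in [JKPPS]. Neither part involves flags, and both are proved in the appendix.

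The map $\mathrm{jdt}$ only moves entries, so it preserves weight. It remains to show that a sorted $Q$ is biflagged if and only if $E=\mathrm{jdt}(Q)$ is flagged.

Moving an entry northeast preserves its flag condition. Hence $Q$ is biflagged exactly when the $\alpha$'s of $Q$ and the $\beta$'s of $\mathrm{shuff}(Q)$ satisfy their flags. These entries are obtained by moving the entries of $E$ weakly southwest within $\mu/\lambda$. So if $Q$ is biflagged, then $E$ is flagged. This half is the argument of [JKPPS].

Conversely, suppose $E$ is flagged, and move its entry at $v$ to a cell $u=(i,j)\le v$ of $\mu/\lambda$. Its level does not increase, so its new level is at most

$$h_E(v)\le h_E(u)<i+j.$$

Thus it still satisfies its flag, and $Q$ is biflagged. This proves (c) and completes the proof of the theorem. ∎

Summing weights gives a bijective proof that the formulas of [H1] and [H2] agree:

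$$\sum_{T\in\mathrm{HVT}(\lambda)}\mathrm{wt}(T)=\sum_{\mu\supseteq\lambda}s_\mu(x)\sum_{E\in\mathrm{EXQ}(\mu/\lambda)}\mathrm{wt}(E).$$

## Appendix. Proof of Proposition 6

This appendix is included only for completeness. Part 1 follows the usual argument by non-crossing slide paths; compare [K].

We use one textbook fact [F, §1.2], transposed and with the order reversed. An ordinary jeu de taquin slide through a monotone filling by $\beta$'s gives a monotone filling, so does a reverse slide, and the two are mutually inverse.

Suppose $\alpha_r$ lies at $u$ and has a $\beta$-neighbour at $v$. Let $e$ be the level this $\beta$ would have at $u$. So $e=h(v)$ if $v$ is above $u$, and $e=h(v)-1$ otherwise. The definitions give:

(★) This $\beta$ puts $\alpha_r$ out of order if and only if $e\ge r+\mathrm{row}(v)$. It is preferred to a $\beta$ at the other neighbour $v'$ if and only if $e\ge h(v')$.

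Fix $r$. Let $z$ be a minimal cell of $\mu/\lambda$, and let $F$ be a monotone filling of the other cells with all $\alpha$-indices at most $r$. Define $\mathrm{push}(F,z)$ by placing $\alpha_r$ at $z$ and sliding it while it is out of order. Let $w$ be its final cell. Call $(F,z)$ *good* if $w$ is strictly to the left of every $\alpha_r$ of $F$.

By (★) and monotonicity, no cell of $F$ ever exceeds its original level during the push. In particular, no other $\alpha$ becomes out of order.

**Lemma A.** *Pushing is a bijection from good pairs to monotone fillings $E$ with largest $\alpha$-index $r$. The first $\alpha$ of $E$ is at $w$, and all other cells of $R=\{u\in\mu/\lambda:u\le w\}$ hold $\beta$'s.*

*Proof.* An $\alpha$ at a cell $y<w$, with index at most $r$ and level at least $r+\mathrm{row}(w)$, must be an $\alpha_r$ to the left of $w$. Hence $R\setminus\{w\}$ contains no $\alpha$, either in a good $F$ or in a monotone $E$ whose first $\alpha$ is at $w$.

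A good push is therefore an ordinary slide within $R$. Together with (★), this shows that its outcome $E$ is monotone on $R$. It remains to compare a path cell $u$ with a neighbour $v'\notin R$. If $v'$ holds a $\beta$, use (★) or the stopping rule. If it holds an $\alpha$, the index is at most $r$, and is less than $r$ when $v'$ is above $u$. So $h(v')\le r+\mathrm{row}(u)\le h_E(u)$.

Conversely, given $E$, the only candidate $(F,z)$ comes from the reverse slide from $w$ within $R$. This lowers the level of no cell, so $F$ is monotone. For each step $u\to v$ of the path from $z$ to $w$, with other neighbour $v'$, we have $h_E(u)\ge h_E(w)\ge r+\mathrm{row}(v)$ and $h_E(u)\ge h_E(v')$. By (★), the push retraces this path. It stops at $w$ because $E$ is monotone, and it is good because $w$ holds the first $\alpha$. ∎

**Lemma B.** *Let $F=\mathrm{push}(F_0,z_0)$ for a good pair, with the same $r$. Then $(F,z)$ is good if and only if $z$ is strictly to the left of $z_0$.*

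*Proof.* Let $\pi$ be the path of the earlier push, ending at $w_0$. Then $(F,z)$ is good exactly when $w$ is strictly to the left of $w_0$.

Suppose the new $\alpha_r$ is at $(i,j)$, and $\pi$ steps from a neighbour of $(i,j)$ to $(i+1,j+1)$. Both neighbours hold $\beta$'s by Lemma A. The one on $\pi$ came from $(i+1,j+1)$, so monotonicity of $F_0$ shows that the other is preferred. Thus the new $\alpha_r$ never moves right onto the start of an upward step of $\pi$, or up onto the start of a rightward step.

If $z$ is strictly to the left of $z_0$, it is weakly above $z_0$. In rows below $w_0$, the new $\alpha_r$ then stays strictly to the left of the last cell of $\pi$ in its row. In a row $i\ge\mathrm{row}(w_0)$ it cannot enter the column of $w_0$, where the level is at most $h_F(w_0)\le r+i$. So the pair is good.

Otherwise $z$ is weakly to the right of $z_0$ and strictly below it. In columns to the left of $w_0$, the new $\alpha_r$ then stays strictly below the last cell of $\pi$ in its column. It cannot stop at such a cell $(i,j)$, because its right neighbour is a $\beta$ of level at least $h_F(w_0)>r+i$. So the pair is not good. ∎

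*Proof of Proposition 6.* We induct on the number of $\alpha$'s, the case of none being trivial.

A sorted $Q$ with first $\alpha$ equal to $\alpha_r$ at $z$ corresponds to a sorted $Q^-$ on the other cells, with all $\alpha$-indices at most $r$ and every $\alpha_r$ strictly to the right of $z$. By induction and Lemma B, the map $(Q^-,z)\mapsto(F,z)$ with $F=\mathrm{jdt}(Q^-)$ is a bijection onto the good pairs. The $\alpha_r$ at $z$ moves only after all the others are in order, and they then stay in order. So $\mathrm{jdt}(Q)=\mathrm{push}(F,z)$, and Lemma A gives part 1.

For part 2 we follow individual entries, and add a claim to the induction: a $\beta$ of $E=\mathrm{jdt}(Q)$ with no $\alpha$ southwest of it has the same position in $\mathrm{shuff}(Q)$.

By Lemma A and this claim for $Q^-$, the fillings $F$ and $\mathrm{shuff}(Q^-)$ agree on the path of the push. Consider a step $u\to v$ of that path, with other neighbour $v'$. A $\beta$ at $v'$ in $\mathrm{shuff}(Q^-)$ comes from a cell $y\ge v'$ of $F$. So its level is at most

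$$h_F(y)\le h_F(v')=h_E(v')\le h_E(u).$$

By (★), the last $\alpha$ moved by the shuffle follows the path of the push as far as $w$. After that it moves only $\beta$'s northeast of $w$, and it moves them southwest. Both assertions follow. ∎

## References

[B] A. S. Buch, *A Littlewood–Richardson rule for the K-theory of Grassmannians*, Acta Math. 189 (2002), 37–78.

[BSS] G. Benkart, F. Sottile, J. Stroomer, *Tableau switching: algorithms and applications*, J. Combin. Theory Ser. A 76 (1996), 11–43.

[F] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.

[GG] I. Goulden, C. Greene, *A new tableau representation for supersymmetric Schur functions*, J. Algebra 170 (1994), 687–703.

[H1] B.-H. Hwang, J. Jang, J. S. Kim, M. Song, U-K. Song, *Refined canonical stable Grothendieck polynomials and their duals, Part 1*, arXiv:2104.04251.

[H2] B.-H. Hwang, J. Jang, J. S. Kim, M. Song, U-K. Song, *Refined canonical stable Grothendieck polynomials and their duals, Part 2*, arXiv:2404.02483.

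[JKPPS] J. Jang, J. S. Kim, J. Pan, J. Pappe, A. Schilling, *Hook-valued tableau uncrowding and tableau switching*, SIAM J. Discrete Math. (2026), 32–51, doi:10.1137/24M1708346; arXiv:2410.18343.

[K] C. Krattenthaler, *A bijective proof of the hook-content formula for super Schur functions and a modified jeu de taquin*, Electron. J. Combin. 3(2) (1996), R14.

[PPPS] J. Pan, J. Pappe, W. Poh, A. Schilling, *Uncrowding algorithm for hook-valued tableaux*, Ann. Comb. 26 (2022); arXiv:2012.14975.

[Y] D. Yeliussizov, *Duality and deformations of stable Grothendieck polynomials*, J. Algebraic Combin. 45 (2017), 295–344.
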